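\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dr}{\partial}
\newcommand{\Mt}{\tilde M}
\newcommand{\st}{\tilde\sigma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\area}{\operatorname{area}}
\newcommand{\qf}{\operatorname{qf}}
\newcommand{\pg}{\paragraph}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{sublemma}[prop]{Sub-lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
\newtheorem{df}[prop]{Definition}

\begin{document}

\title{Dihedral angles of hyperideal manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
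\maketitle

\begin{abstract}
Let $M$ be a compact 3-manifold with incompressible boundary whose interior carries a convex co-compact hyperbolic metric. Schlenker found which dihedral angles occur for the hyperideal structures on $M$, and showed that the angles determine the structure. We give a short proof of this theorem, ideal vertices included.

Infinitesimal rigidity comes from an identity between signed areas of plane polygons, in which all terms have the same sign. Compactness comes from the disjointness of the wedges normal to the edges of a convex polyhedron. The proof does not use hyperbolic volume, cone-manifolds or the hyperbolization theorem.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Nous donnons une d\'emonstration courte du th\'eor\`eme de Schlenker sur les angles di\`edres des vari\'et\'es hyperid\'eales. La rigidit\'e infinit\'esimale r\'esulte d'une identit\'e entre aires de polygones plans, et la compacit\'e d'un argument \'el\'ementaire de convexit\'e.
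\end{abstract}

\tableofcontents

\pg{Hyperbolic manifolds with boundary}

Throughout, $M$ is a compact, connected, oriented 3-manifold with non-empty incompressible boundary, whose interior carries a convex co-compact hyperbolic metric. Thus $M$ is a ball, or every component of $\dr M$ has genus at least $2$. We write $\Gamma=\pi_1M$, and $\Mt$ for the universal cover.

\pg{Hyperideal boundaries}

A {\bf hyperideal polygon} is the complement, in a hyperbolic plane, of $k\geq 3$ pairwise disjoint open half-planes. In the projective model it is the trace on $H^3$ of a convex polygon whose sides meet $H^3$ and whose vertices are not in $H^3$. A vertex is {\bf ideal} if it lies on the sphere at infinity, and {\bf strictly hyperideal} otherwise.

Following Schlenker \cite{hphm}, a {\bf hyperideal structure} identifies $M$, minus finitely many boundary points, with a convex subset of a convex co-compact manifold. The boundary of this subset must be locally that of a hyperideal polyhedron, and must contain no closed geodesic. Its faces are hyperideal polygons, glued according to a cellulation $\sigma$ of $\dr M$. Structures are considered up to isotopy.

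We work with the lift $\st$ of $\sigma$ to $\dr\Mt$. All that we require of a cellulation is that the faces of $\st$ are embedded polygons, and that two of them meet, if at all, in a vertex or in an edge. This is contained in the definition of \cite{hphm}, and is forced by convexity.

\pg{Dihedral angles}

The paths of \cite{hphm} are most easily described after lifting to $\dr\Mt$.

\begin{df}
A {\bf circuit} is an embedded closed path in the dual graph of $\st$. It is {\bf elementary} if it crosses exactly the edges at one vertex. A {\bf simple path} is an embedded path in the dual graph whose first and last faces share a vertex $v$, and which crosses at least one edge not containing $v$.
\end{df}

Given a function $w$ on the edges of $\sigma$, the {\bf weight} of a path is the sum of $w$ over the edges which it crosses.

\begin{thm}[Schlenker \cite{hphm}]\label{tm:main}
Let $\sigma$ be a cellulation of $\dr M$, and let $w$ assign a number in $(0,\pi)$ to each edge. Then $w$ gives the exterior dihedral angles of a hyperideal structure on $M$ with combinatorics $\sigma$ if and only if:
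\begin{itemize}
\item every circuit has weight at least $2\pi$, with equality only for elementary circuits;
\item every simple path has weight strictly larger than $\pi$.
\end{itemize}
In that case there is exactly one such structure.
\end{thm}

We call these functions $w$ {\bf admissible}. They form a convex set $\cA$.

\pg{Earlier proofs}

The case of the ball is due to Bao and Bonahon \cite{BB}, the fuchsian case to Rousset \cite{rousset}, and the case where all vertices are ideal to Schlenker \cite{ideal}. The proof in \cite{hphm} uses the last two. It also uses the concavity of the volume of hyperideal simplices, a decomposition of $M$ into hyperideal polyhedra, an analysis of degenerating boundary metrics, and a connectedness argument across different cellulations.

When no vertex is ideal, Schlenker \cite{hcp} gave a second proof, by doubling and applying the theorem of Bonahon and Otal on bending laminations \cite{BO}. That deduction is brief, but the theorem which it quotes rests on Thurston's hyperbolization theorem and on the cone-manifold theory of Hodgson and Kerckhoff \cite{HK}. Prosanov's theorem on dual metrics of compact polyhedral boundaries \cite{prosanov} also takes its rigidity from cone-manifolds. None of these results is used below.

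\pg{Outline of the proof}

The cellulation $\sigma$ is fixed, and ideal vertices are treated together with the others. As in \cite{andreev,BB,hphm}, we show that the map from structures to angles is a covering of $\cA$, and then count one fibre.

\begin{itemize}
\item {\it The map is a local homeomorphism} (section \ref{se:rig}). A first-order deformation which fixes the angles defines a map from $\dr\Mt$ to the plane. Each cell has an image of non-negative signed area, and these areas add up to $0$. This forces the deformation to be trivial.
\item {\it The map is proper} (section \ref{se:comp}). Suppose that a set of vertices escapes to a point at infinity. The edges leaving this set have disjoint normal wedges, so their angles add up to at most $2\pi$. By admissibility, the only thing that can happen is that a vertex becomes ideal.
\item {\it The fibre over $w\equiv 3\pi/4$ is one point} (section \ref{se:spaces}). Uniqueness is Mostow rigidity for a reflection group. Existence follows by a degree argument from the Andreev--Thurston theorem for non-obtuse angles.
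\end{itemize}

Apart from these two classical theorems, used at that single value of $w$, we quote the Ahlfors--Bers theorem, the bound $\delta<2$ for the critical exponent, and standard facts on convexity.

The area identity, and the way it passes through the limit set, seem to be new, but they have close relatives. The identity is a polyhedral counterpart of Blaschke's integral formula for ovaloids (see \cite{izm2}). It is also an integrated form of the sign count in the Trushkina--Pak proof of Dehn's theorem \cite{pak}, which was adapted in \cite{BW,proj} to circle patterns with {\it fixed} holonomy. Sending a vertex to infinity is a device used in \cite{izm1}, where it is credited to Schlenker. The idea that a small singular set does not obstruct a rigidity argument appears in \cite{schramm,hmcb}. A different integration by parts, for smooth boundaries, was found recently by Dular and Schlenker \cite{DS}. The use of an orbifold as base point is familiar from \cite{BB,BO}, and our proof of necessity is a variant of the arguments in \cite{HR,BO}.

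\section{Hyperideal manifolds}

\pg{Notations}

Points of the projective model are rays in Minkowski space $\R^4_1$. The closed ball $\overline{H^3}=H^3\cup S^2$ consists of the future causal rays, and $G=SO_0(3,1)$. If $x$ is space-like or future light-like, we set
$$ D_x=\{z\in S^2~|~\la z,x\ra\geq 0\}~. $$
This is a closed disk in the first case and a point in the second.

Let $\cR$ be the set of holonomies $\rho:\Gamma\to G$ of the convex co-compact metrics on $M$, with $M$ oriented. We denote the limit set by $\Lambda$ and its complement by $\Omega$. The components of $\Omega$ correspond to those of $\dr\Mt$. We use the following classical facts.

\begin{itemize}
\item[(A)] (Ahlfors--Bers, Marden; see \cite{marden,kapovich}.) $\cR$ is a manifold of dimension $6-3\chi(\dr M)$, and $\Lambda$ depends continuously on $\rho$. If $M$ is not a ball, the conformal structure at infinity makes $\cR$ a principal $G$-bundle over the Teichm\"uller space $\cT_{\dr M}$, and $\rho$ is quasi-fuchsian on the group of each boundary component.
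\item[(B)] (Sullivan \cite{sullivan}, Tukia \cite{tukia}.) For $\rho\in\cR$ and $o\in H^3$, there is $a<2$ such that $\sum_{\gamma\in\Gamma}e^{-a\,d(o,\rho(\gamma)o)}<\infty$.
\end{itemize}

\pg{The dual triangulation}

An {\bf index} is a face $f$ or a vertex $v$ of $\st$. The indices are the vertices of a triangulation $T$ of $\dr\Mt$. It has a {\bf black} edge $ff'$ for each edge $f\cap f'$ of $\st$, a {\bf red} edge $vf$ whenever $v\in f$, and a triangle $vff'$ whenever $v$ is an endpoint of the edge $f\cap f'$. We extend $w$ by $\pi/2$ on the red edges. The condition on cellulations gives:

\begin{itemize}
\item[(T)] If $v,f,f'$ are pairwise adjacent, they span a triangle. If $vfv'f'$ is an embedded cycle, then $vff'$ and $v'ff'$ are triangles.
\end{itemize}

\pg{Realizations}

Consider a unit space-like vector $x_f$ for each face and a ray $x_v$ for each vertex. We say that this family is {\bf locally convex} if:
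\begin{itemize}
\item for each $f$, the $x_v$ with $v\in f$ are, in cyclic order, the vertices of a hyperideal polygon in $x_f^\perp$;
\item near each $x_v$ these polygons bound a convex cone, with outward normals $x_f$, with exterior dihedral angles in $(0,\pi)$, and with the orientation of $\dr\Mt$.
\end{itemize}
An index is {\bf ideal} if it is an ideal vertex. For the other indices we take $x_i$ of unit length. Then $\la x_i,x_j\ra=\cos w(ij)$ on every edge of $T$, where $w$ is the exterior dihedral angle. We write $D_i$ for $D_{x_i}$.

As in \cite{BB}, cut off each strictly hyperideal vertex by the plane $x_v^\perp$, which is orthogonal to the faces at $v$. This gives a locally convex polyhedral surface $\Sigma$ in $\overline{H^3}$, dual to $T$. It has a vertex $q_t$ for each triangle $t$, orthogonal to the three independent vectors $x_i$, $i\in t$. It has a face $F_i\subset x_i^\perp$ for each index. The polygon $F_f$ has right angles at its finite vertices. The polygon $F_v$ is compact if $v$ is strictly hyperideal. If $v$ is ideal, $F_v$ is the point $x_v$, and $q_t=x_v$ for all $t\ni v$.

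\begin{df}
A {\bf realization} is a pair $(\rho,x)$, where $\rho\in\cR$ and $x$ is a $\rho$-equivariant locally convex family, such that each $D_i$ lies in the component of $\Omega$ corresponding to the component of $\dr\Mt$ which contains $i$.
\end{df}

A {\bf realization of a component} $S$ of $\dr M$ is defined in the same way, using only the indices in $\tilde S$. Here $\rho$ is any quasi-fuchsian representation of $\pi_1S$, and the disks must lie in the component $\Omega^+$ given by the orientation of $S$. (If $S$ is a sphere, there is no condition on the disks.) A realization of $M$ is thus an element of $\cR$ together with a realization of each component for the restricted representation.

\begin{remark}\label{rk:closed}
For a locally convex family, if the interiors of the $D_i$ avoid a set $\Lambda\subset S^2$ without isolated points, so do the $D_i$.
\end{remark}

Indeed, a point of $\dr D_i$ which is not in the interior of a neighbouring disk lies in $F_i$, so it is an ideal vertex. The open disks of the faces at an ideal vertex cover a punctured neighbourhood of it.

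\begin{lemma}\label{lm:convex}
For a realization of $M$, or of a component, let
$$ P=\{q\in\overline{H^3}~|~\la q,x_i\ra\leq 0 \mbox{ for all } i\}~. $$
Then $\Sigma$ is embedded, $\Sigma\cap H^3$ is the boundary of $P$ in $H^3$, and $F_i=P\cap x_i^\perp$.
\end{lemma}

\begin{proof}
Disjoint disks bound disjoint half-spaces, so it is enough to treat one component. For a sphere, use the fact that a closed, connected, locally convex surface in $\R^3$ which is strictly convex at one point bounds a convex body \cite{vH}.

Otherwise, use the upper half-space model, with $\Omega^+$ bounded. No $D_i$ contains $\infty$, so the vertical projection $\Sigma\to\Omega^+$ is a local homeomorphism. It is proper, because the $D_i$ form a locally finite family in $\Omega^+$. As $\Omega^+$ is simply connected, $\Sigma$ is the graph of a function $h$ on $\Omega^+$. Since the $D_i$ lie in $\Omega^+$, $h$ extends continuously by $0$ to the plane.

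The function $|z|^2+h(z)^2$ is affine on the projection of each face, and locally convex on $\Omega^+$. At a point outside $\Omega^+$ it is supported by the tangent plane of $|z|^2$. A continuous function with a local affine support at every point is convex. So $\Sigma$ lies above each of the hemispheres $x_i^\perp$, and the lemma follows.
\end{proof}

Realizations modulo $G$ are the same thing as hyperideal structures with combinatorics $\sigma$. Given a realization, the normal rays identify the complement of $P/\Gamma$ with a product neighbourhood of the boundary at infinity, so $P/\Gamma$ is a copy of $M$. Restoring the truncated ends gives a hyperideal structure. Its boundary contains no closed geodesic, because the circles $\dr D_f$ avoid $\Lambda$. Conversely, a hyperideal structure develops to a locally convex family. The planes $x_i^\perp$ support the truncated universal cover, which is convex and invariant. So the open disks avoid $\Lambda$, and remark \ref{rk:closed} applies. We call $\cP$ the space of realizations modulo $G$.

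\pg{Necessary conditions on the angles}

Consider a convex polyhedral cone with apex $y$, whose edges all meet $H^3$, and let $\epsilon=\la y,y\ra$. Scale $y$ so that $\epsilon>-1$. The surface $\{q\in H^3~|~\la q,y\ra=-1\}$ is a sphere, a horosphere or an equidistant surface, of curvature $-\epsilon/(1+\epsilon)$. It cuts the cone orthogonally, along a geodesic polygon $\Delta$. By the Gauss--Bonnet formula, the exterior dihedral angles satisfy
\begin{equation}\label{eq:GB}
\sum_e w(e)=2\pi+\frac{\epsilon}{1+\epsilon}\,\area(\Delta)~.
\end{equation}
So this sum is less than, equal to or greater than $2\pi$ according as the apex is in $H^3$, ideal or strictly hyperideal.

\begin{lemma}\label{lm:nec}
The angles of a realization are admissible.
\end{lemma}

\begin{proof}
Let $f_0,\ldots,f_m$ be the faces along a path, and let $\ell_k$ be the geodesic carrying the edge $e_k=f_{k-1}\cap f_k$. Consecutive $\ell_k$ are disjoint sides of one hyperideal polygon. Consider a broken geodesic on the faces, through points $p_k\in\ell_k$. If its length is stationary with respect to $p_k$, the outgoing direction at $p_k$ is obtained from the incoming one by a rotation of angle $w(e_k)$ about $\ell_k$. So the curve turns there by at most $w(e_k)$. We compare this with Fenchel's inequality: a closed polygon in $H^3$, not contained in a line, turns by more than $2\pi$ in total. One vertex may be ideal, and then counts for $\pi$.

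For a circuit, minimize the length of the closed polygon $p_1\cdots p_m$. If the minimum is attained, the weight exceeds $2\pi$. If not, the $\ell_k$ have a common endpoint. This point is an ideal vertex, so the circuit is elementary and has weight $2\pi$.

For a simple path, pass to a sub-path whose first and last faces contain $v$, and none of whose edges does. Let $\phi$ be the distance to the plane $x_v^\perp$, or the Busemann function of $x_v$ if $v$ is ideal. It tends to $+\infty$ at both ends of $\ell_1$ and of $\ell_m$. So
$$ \phi(p_1)+\sum_k d(p_k,p_{k+1})+\phi(p_m) $$
has a minimum. Extend the minimizing curve in $f_0$ and $f_m$ by the perpendiculars to $x_v^\perp$, and join their feet. If $v$ is ideal, extend it by the rays to $x_v$ instead. The added corners contribute $\pi$, so the weight exceeds $\pi$.
\end{proof}

The argument applies to any path without backtracking. So nothing changes in theorem \ref{tm:main} if such paths are allowed.

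\section{Rigidity}\label{se:rig}

\pg{First-order deformations}

Fix a realization, write $\gamma$ for $\rho(\gamma)$, and represent the rays $x_v$ equivariantly by vectors. A {\bf first-order deformation} consists of a tangent vector to $\cR$, giving matrices $\dot\gamma$, and of vectors $\dot x_i$ such that
$$ \dot x_{\gamma i}=\gamma\dot x_i+\dot\gamma x_i~,\qquad \la\dot x_f,x_f\ra=0~. $$
The vector $\dot x_v$ only matters modulo $x_v$. The deformation preserves incidences and angles if
\begin{equation}\label{eq:iso}
\la\dot x_i,x_j\ra+\la x_i,\dot x_j\ra=0\quad\mbox{for every edge $ij$ of $T$.}
\end{equation}
It is {\bf trivial} if $\dot x_i=Kx_i$ and $\dot\gamma=K\gamma-\gamma K$ for some $K\in\mathfrak{so}(3,1)$.

\begin{lemma}\label{lm:rig}
Every first-order deformation satisfying (\ref{eq:iso}) is trivial.
\end{lemma}

We may assume that $\la\dot x_i,x_i\ra=0$ for all $i$. At a strictly hyperideal vertex this is a normalization. At an ideal vertex, the deformation is tangent to a path of cones whose angles are constant to first order, and the claim follows by differentiating (\ref{eq:GB}).

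\pg{Sending a vertex to infinity}

Let $O$ be a vertex of $P$, finite or ideal, and let $J=\{i~|~\la O,x_i\ra=0\}$. If $O$ is finite, $J$ is a triangle of $T$. If $O=x_{v_0}$ is ideal, $J$ consists of $v_0$ and its neighbours. Let $J'$ be the set of non-ideal indices in $J$.

Choose a linear form $W$ which vanishes at $O$ and is positive on the rest of the tangent cone of $P$ at $O$. Choose a basis $(e_0,e_1,e_2,O)$ with $W(e_0)=1$ and $W(e_1)=W(e_2)=0$. Identify $\R^2$ with the span of $e_1,e_2$, and let $p:\R^4\to\R^2$ be the projection. Write the points of $P\setminus\{O\}$ as $e_0+z+hO$, with $z\in\R^2$. Then $P\setminus\{O\}$ is the epigraph of a convex function on the compact polygon
$$ Q=\{z~|~\la z,x_j\ra\leq s^0_j \mbox{ for } j\in J'\}~,\qquad s_j^0=-\la e_0,x_j\ra~. $$
For $i\notin J$ we have $m_i:=-\la O,x_i\ra>0$. The plane $x_i^\perp$ is then the graph of an affine function, whose slope $c_i\in\R^2$ is given by $\la z,x_i\ra=m_i\,c_i\cdot z$.

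Orient $\R^2$ so that $p$ preserves the orientation of the faces $F_i$, $i\notin J$. We need two facts about orientations.
\begin{itemize}
\item[(O1)] The faces around $O$ correspond to the sides of $Q$ in {\it clockwise} order, because $O$ lies above $P$.
\item[(O2)] If $ijk$ is a positively oriented triangle of $T$ disjoint from $J$, then $c_ic_jc_k$ is a positively oriented, non-degenerate triangle.
\end{itemize}
For (O2), the slopes of the support planes at a vertex of the graph form a convex polygon, possibly unbounded. Its vertices are the slopes of the non-vertical faces, in the cyclic order of these faces. At an ideal vertex $v$, the plane $x_v^\perp$ meets the tangent cone only at its apex, so $c_v$ is interior to this polygon.

We now normalize the deformation at $O$. For $b\in\R^4$, define $B_b\in\mathfrak{so}(3,1)$ by
$$ B_bx=\la b,x\ra O-\la O,x\ra b~. $$
On three independent vectors, a variation which preserves all scalar products is induced by an element of $\mathfrak{so}(3,1)$. So we can subtract a trivial deformation to get $\dot x_i=0$ on one triangle contained in $J$. Then
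$$ \dot x_j=s_jO\qquad (j\in J') $$
for some numbers $s_j$. If $O$ is finite, $s=0$. If $O$ is ideal, go around $v_0$: once $\dot x_j\in\R O$, the next vector $\dot x_{j'}$ is orthogonal to $O$, $x_j$ and $x_{j'}$, so it lies in $\R O$.

Let $L_j=\{b\in\R^2~|~\la b,x_j\ra=s_j\}$. Let $A(s)$ be the signed area of the closed polygon which runs along these lines, in the counterclockwise order of the sides of $Q$. It is a quadratic form in $s$, with $A(s^0)=\area(Q)>0$. Minkowski's inequality for polygons \cite{schneider} states that $A(s,s^0)^2\geq A(s)A(s^0)$ for all $s$. Subtracting a multiple of $B_{e_0}$ changes $s$ by a multiple of $s^0$. So we can arrange that $A(s,s^0)=0$, and then
\begin{equation}\label{eq:mink}
A(s)\leq 0~.
\end{equation}

\pg{A map to the plane}

A {\bf corner} is a pair $(t,i)$, where $t$ is a triangle of $T$ and $i\in t$. Thicken each vertex, edge and triangle of $T$ to a 2-cell. This gives a cellulation of $\dr\Mt$ whose vertices are the corners. The cell of a simplex $\tau$ has as vertices the corners with $i\in\tau\subset t$. A map $\xi$ from the corners to $\R^2$ sends each cell to a closed oriented polygon, which has a signed area.

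For $i\notin J$, the space $x_i^\perp$ is the direct sum of $\R q_t$ and $\{B_bx_i~|~b\in\R^2\}$. Define $\xi(t,i)$ as the unique $b\in\R^2$ such that
$$ \dot x_i-B_bx_i\in\R q_t~. $$
With the normalization $W(q_t)=1$, this reads
\begin{equation}\label{eq:xi}
\xi(t,i)=\frac{p(\dot x_i)-W(\dot x_i)\,p(q_t)}{m_i}~.
\end{equation}
For every other $j\in t$, the point $b=\xi(t,i)$ satisfies
\begin{equation}\label{eq:line}
\la\dot x_i-B_bx_i,x_j\ra=0~.
\end{equation}
By (\ref{eq:iso}), this equation is unchanged when $i$ and $j$ are exchanged. If $j\notin J$, then $\la B_bx_i,x_j\ra=m_im_j(c_j-c_i)\cdot b$, so it defines a line $L_{ij}$ perpendicular to $c_j-c_i$. If $j\in J'$, it defines the line $L_j$.

Suppose that $t=ijk$ with $i,j\notin J$ and $k\in J$, and let $b=\xi(t,i)$. As $b\in L_k$, we have $\dot x_k=B_bx_k$. So $\dot x_j-B_bx_j$ is orthogonal to $x_i$, $x_j$ and $x_k$, which means that $\xi(t,j)=b$. We can therefore complete the definition of $\xi$ so that {\it the three corners of each triangle meeting $J$ have the same image}. For a triangle contained in $J$, we take as image the common point of the lines $L_j$, $j\in t\cap J'$. In all cases the image lies on $L_j$ for each $j\in t\cap J'$.

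\begin{sublemma}\label{sl:pos}
Every cell has non-negative signed area. If all the areas vanish, $\xi$ is constant on the corners $(t,i)$, $i\notin J$, of each component of $\dr\Mt$.
\end{sublemma}

\begin{proof}
We go through the cells.
\begin{itemize}
\item {\it An index $i\notin J$.} By (\ref{eq:xi}), the image is obtained from $p(F_i)$ by a map $z\mapsto a_i+\lambda_iz$. Its area is $\lambda_i^2\area(p(F_i))$.
\item {\it An edge $ij$ disjoint from $J$.} The image lies in $L_{ij}$, and has area $0$.
\item {\it A triangle $ijk$ disjoint from $J$.} The sides of the image are perpendicular to those of $c_ic_jc_k$. So the affine map from $c_ic_jc_k$ to the image has a skew-symmetric linear part, of determinant $\kappa^2\geq 0$. By (O2), the area is $\kappa^2\area(c_ic_jc_k)\geq 0$.
\item {\it An edge or a triangle meeting $J$, or an index in $J'$.} The image lies in a line, and has area $0$.
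\item {\it The index $v_0$, if $O$ is ideal.} By (O1) the area is $-A(s)$, which is non-negative by (\ref{eq:mink}).
\end{itemize}
Suppose that all the areas vanish. By the first case, $\xi(t,i)$ does not depend on $t$ when $i\notin J$; for ideal $i$ this is automatic. By the third case and the remark before the sub-lemma, it takes the same value at adjacent indices outside $J$. Finally, $J$ spans a disk in $T$, so removing it disconnects no component.
\end{proof}

\pg{The limit set}

\begin{sublemma}\label{sl:sum}
The signed areas of all the cells add up to $0$.
\end{sublemma}

\begin{proof}
For the ball this is Stokes' formula. Otherwise, fix $o$ in the convex hull of $\Lambda$, use the Euclidean norm on $\R^4$ associated to $o$, and put $R=d(o,\gamma o)$. The singular values of $\gamma$ are $e^R,1,1,e^{-R}$. So both $\gamma$ and its exterior square $\wedge^2\gamma$ have norm $e^R$.

The segment $[o,\gamma o]$ stays at bounded distance from the orbit of $o$. Hence $\gamma=\gamma_1\cdots\gamma_n$, where $n\leq R+1$, the $\gamma_k$ lie in a fixed finite set, and
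$$ \|\gamma_1\cdots\gamma_{k-1}\|\,\|\gamma_{k+1}\cdots\gamma_n\|=O(e^R)~. $$
By the Leibniz rule, the first-order variations of $\gamma$ and of $\wedge^2\gamma$ are $O(Re^R)$ as $R\to\infty$.

Let $u$ be the unit future light-like vector most expanded by $\gamma$, and $u^-$ the one most contracted. As $R\to\infty$, the rays of $u^-$ and of $\gamma u$ approach $\Lambda$. Fix a corner $(t,i)$, and write
$$ q=q_t=\alpha u+q'~,\qquad x=x_i=\beta u+x'~, $$
with $q',x'$ orthogonal to $u$ for the Euclidean product. Then $\gamma q'$ and $\gamma x'$ are bounded, $\alpha=-\la q,u^-\ra$ and $\beta=-\la x,u^-\ra$. None of the linear forms $\la q,\cdot\ra$, $\la x,\cdot\ra$, $\la O,\cdot\ra$, $W$ vanishes on $\Lambda$. So, for large $R$, $\alpha$ and $\beta$ are bounded away from $0$, while $W(\gamma u)$ and $\la O,\gamma u\ra$ are of order exactly $e^R$.

Let $\omega(a\wedge a')=W(a')p(a)-W(a)p(a')$. For large $R$, formula (\ref{eq:xi}) gives
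$$ \xi(\gamma t,\gamma i)=\frac{\omega(\gamma q\wedge\gamma\dot x_i+\gamma q\wedge\dot\gamma x)}{W(\gamma q)\,\la O,\gamma x\ra}~. $$
The denominator is $\alpha\beta\,W(\gamma u)\la O,\gamma u\ra\,(1+O(e^{-R}))$. In the numerator, $\gamma q\wedge\gamma\dot x_i=O(e^R)$, and
$$ \gamma q\wedge\dot\gamma x=\alpha\beta\,\gamma u\wedge\dot\gamma u+\gamma q'\wedge\dot\gamma x+\alpha\,\gamma u\wedge\dot\gamma x'~. $$
The first term is $O(Re^{2R})$ and the second is $O(Re^R)$. The third is also $O(Re^R)$, because $\gamma u\wedge\dot\gamma x'$ is the variation of $\wedge^2\gamma$ applied to $u\wedge x'$, minus $\dot\gamma u\wedge\gamma x'$. Therefore
\begin{equation}\label{eq:osc}
\xi(\gamma t,\gamma i)=\frac{\omega(\gamma u\wedge\dot\gamma u)}{W(\gamma u)\,\la O,\gamma u\ra}+O(Re^{-R})~,
\end{equation}
and the main term does not depend on the corner.

Take a triangulation of $M$ which refines our cellulation on the boundary, and lift it to $\Mt$. Assign a corner to each of its vertices, equivariantly. For a boundary vertex, choose a vertex of the smallest cell containing it. Through $\xi$, each oriented triangle now has a signed area, and the areas of the triangles in a boundary cell add up to the area of that cell.

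There are finitely many orbits of triangles. By (\ref{eq:osc}), the translate by $\gamma$ of a given triangle has area $O(R^2e^{-2R})$. By (B), the areas are absolutely summable. The four faces of a tetrahedron have total signed area $0$. Summing over all tetrahedra, the interior triangles cancel, and the result follows.
\end{proof}

\begin{proof}[Proof of lemma \ref{lm:rig}]
By the two sub-lemmas, $\xi$ takes a constant value $b_C$ on each component $C$ of $\dr\Mt$. Then $\dot x_i=B_{b_C}x_i$ for every non-ideal index $i$ in $C$. For $i\notin J$, this is because the difference is proportional to every vertex of $F_i$. For $i\in J'$, it is because $b_C\in L_i$. The ideal vertices are determined by the adjacent faces, so the same equation holds for them, modulo $x_v$.

The $x_f$ of each component span $\R^4$, so equivariance gives $\dot\gamma=B_{b_{\gamma C}}\gamma-\gamma B_{b_C}$. It remains to show that all the $b_C$ are equal. If $b=b_C-b_{C'}\neq 0$, then for every $\gamma$ we have $\gamma B_b\gamma^{-1}=B_{b'}$, with $b'=b_{\gamma C}-b_{\gamma C'}$. The images of $B_b$ and of $B_{b'}$ are projective lines in the plane $W=0$, each of which meets $P$ exactly at $O$. So every $\gamma$ fixes $O$. This is impossible, since $\Gamma$ is non-trivial in this case and acts freely on the vertices of $P$.
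\end{proof}

\section{Compactness}\label{se:comp}

\begin{lemma}\label{lm:comp}
Let $S$ be a component of $\dr M$. Let $(\rho_n,x^n)$ be realizations of $S$ whose angles converge to the restriction of some $w\in\cA$. After taking a subsequence:
\begin{enumerate}
\item there are $g_n\in G$ such that $g_nx^n$ converges to a locally convex family with angles $w$;
\item if $S$ is not a sphere, the conformal structures $\Omega_n^+/\rho_n(\pi_1S)$ converge in $\cT_S$;
\item if moreover $\rho_n$ converges to a quasi-fuchsian representation $\rho$, then $x^n$ converges to a realization of $S$ for $\rho$.
\end{enumerate}
\end{lemma}

\pg{Vertices going to infinity}

Let $P_n$ be the convex sets of lemma \ref{lm:convex}. Fix a face $f_0$, with $k$ sides. The polygon $F^n_{f_0}$ has area $(k-2)\pi$ and at most $2k$ sides, so it contains a disk of radius independent of $n$. Apply isometries $g_n$ to make this disk fixed. After a diagonal extraction, each vertex $q_t^n$ converges in $\overline{H^3}$, and the ray of each $x_i^n$ converges.

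For $z\in S^2$, let $V_z$ be the set of triangles $t$ such that $q_t^n\to z$. Let $E_z$ be the set of edges of $T$ which have exactly one adjacent triangle in $V_z$.

\begin{sublemma}\label{sl:escape}
Each $V_z$ is either empty or the set of triangles at one vertex $v$ of $\st$.
\end{sublemma}

\begin{proof}
Suppose that $V_z$ is not empty. It does not contain all triangles, because of the fixed disk. So $E_z$ is not empty. Each $e\in E_z$ is dual to an edge of $P_n$ which converges to a ray or a geodesic ending at $z$. The planes of the two adjacent faces converge to planes through $z$.

\medskip\noindent{\it The weight of $E_z$ is at most $2\pi$.} The points outside $P_n$ whose nearest point in $P_n$ is interior to a given edge form a wedge. Distinct edges have disjoint wedges, so the limit wedges have disjoint interiors. Put $z$ at infinity in the upper half-space. Outside a bounded set, the limit wedge of $e\in E_z$ contains a vertical dihedral sector of angle $w(e)$. Disjoint sectors have total angle at most $2\pi$.

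\medskip\noindent{\it $E_z$ is an elementary circuit.} By the first step $E_z$ is finite. Each index lies on an even number of its edges, so it contains an embedded cycle, of weight at most $2\pi$. No three indices on this cycle span a triangle $vff'$. Otherwise the three limit normals would have a positive definite Gram matrix, as $0<w(ff')<\pi$, and the three planes could not pass through $z$.

If the cycle passes through two vertices of $\st$, it has at least four red edges. It is then of the form $vfv'f'$, and (T) gives a triangle. If it passes through exactly one vertex $v$, its black part has weight at most $\pi$, so it is not a simple path. The black edges therefore all come from edges containing $v$, which again gives a triangle. So the cycle is a circuit. By admissibility it is the elementary circuit around some vertex $v$, and has weight $2\pi$. Hence it is the whole of $E_z$.

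\medskip\noindent{\it $V_z$ is the inside of this circuit.} Otherwise $V_z$ consists of all the triangles not containing $v$. Then all vertices of $F_{f_0}^n$ tend to $z$, except possibly the two ends of its side on $F_v^n$. The limit contains a disk, so it is a triangle formed by $z$ and the distinct limits of these two ends. Both limits are in $H^3$, since we have just shown that no $E_{z'}$ contains a red edge. This triangle has two right angles, which is impossible.
\end{proof}

\begin{proof}[Proof of lemma \ref{lm:comp}]
(1) By the sub-lemma, the two ends of a black edge of $P_n$ never tend to the same point of $S^2$. So the geodesic carrying each black edge converges, and so does each $x_f^n$. The half-planes which define the hyperideal polygon of $f$ converge to half-planes, which are still pairwise disjoint. Thus the limit is a hyperideal polygon, whose vertices are the limits of the $x_v^n$. At each vertex we have a limit of convex cones, whose faces do not degenerate and whose exterior dihedral angles tend to values in $(0,\pi)$. So the limit family $x$ is locally convex.

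Keep this normalization. The limit vectors $x_f$ span $\R^4$, and $\rho_n(\gamma)x_f^n=x^n_{\gamma f}$. So $\rho_n(\gamma)$ converges for each $\gamma\in\pi_1S$.

(2) Fix $z_0$ in the interior of the limit disk $D_{f_0}$. Given $\gamma$, join $f_0$ to $\gamma f_0$ by a chain of adjacent faces. The interiors of consecutive limit disks overlap, and $\rho_n(\gamma)z_0$ converges to an interior point of the last one. Each $D^n_f$ lies in $\Omega_n^+$. By the Schwarz lemma, the distance from $z_0$ to $\rho_n(\gamma)z_0$ in the Poincar\'e metric of $\Omega_n^+$ is bounded. So every closed curve on $S$ has bounded hyperbolic length, and the conformal structures stay in a compact subset of $\cT_S$.

(3) Return to the original representations. Both $\rho_n$ and $g_n\rho_ng_n^{-1}$ converge. So, for $o\in H^3$, each $\rho_n(\gamma)$ moves $g_n^{-1}o$ by a bounded amount. As $\rho$ fixes no point of $S^2$, the sequence $(g_n)$ is bounded. Hence a subsequence of $(x^n)$ converges to a $\rho$-equivariant locally convex family. By continuity of the limit set, its open disks lie in $\Omega^+$. By remark \ref{rk:closed}, so do its closed disks.
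\end{proof}

\section{Spaces of polyhedra}\label{se:spaces}

\pg{The angle map is a covering}

By lemma \ref{lm:nec}, the dihedral angles define a map $\Phi:\cP\to\cA$.

\begin{prop}\label{pr:cover}
All the fibres of $\Phi$ have the same finite cardinality.
\end{prop}

\begin{proof}
Let $n_0,n_1,n_2$ be the numbers of vertices, edges and faces of $\sigma$. Let $\cX$ be the manifold of pairs $(\rho,x)$, where $\rho\in\cR$ and $x$ is any equivariant family of unit space-like vectors $x_f$ and rays $x_v$. By (A),
$$ \dim\cX=6-3\chi(\dr M)+3(n_0+n_2)=6+3n_1~. $$
The triangulation $T$ has $3n_1$ orbits of edges. After choosing smoothly a vector on each ray, the products $\la x_i,x_j\ra$ along the edges define a map $\Psi:\cX\to\R^{3n_1}$.

Near a realization, $G$ acts freely and properly, because the $x_f$ span $\R^4$. By lemma \ref{lm:rig}, the kernel of $d\Psi$ at a realization is the tangent space to the orbit. So $\Psi$ is a submersion there. It follows that the nearby families with $\la x_v,x_f\ra=0$ for $v\in f$, taken modulo $G$, are parametrized by the nearby angles.

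Such a family is a realization exactly when no $x_v$ lies in $H^3$, because the other conditions are open and involve finitely many orbits. By (\ref{eq:GB}), this holds whenever its angles are in $\cA$. So $\Phi$ is a local homeomorphism.

Now take a sequence in $\cP$ whose angles converge in $\cA$. If $M$ is a ball, it has a converging subsequence by lemma \ref{lm:comp}(1). Otherwise, by lemma \ref{lm:comp}(2) and (A), a subsequence of the holonomies converges in $\cR$ after conjugation. Lemma \ref{lm:comp}(3) then applies to each boundary component. So $\Phi$ is proper, hence a finite covering of the convex set $\cA$.
\end{proof}

\pg{A reflection group}

Let $w_0\equiv 3\pi/4$ on the edges of $\sigma$. By the condition on cellulations, a circuit crosses at least three edges and a simple path at least two. So $w_0\in\cA$. By (\ref{eq:GB}), a realization with angles $w_0$ has no ideal vertex.

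\begin{prop}\label{pr:unique}
$\Phi^{-1}(w_0)$ has at most one element.
\end{prop}

\begin{proof}
For such a realization, $P$ has interior dihedral angles $\pi/4$ and $\pi/2$, and the quotient of $P\cap H^3$ by $\Gamma$ is compact. By Poincar\'e's polyhedron theorem, the reflections in the faces generate a Coxeter group with fundamental domain $P$, whose presentation depends only on $T$. Together with $\rho(\Gamma)$, they give a discrete, faithful, co-compact action of the semi-direct product of this group by $\Gamma$.

By Mostow's theorem \cite{mostow}, any two such actions on $H^3$ are conjugate by an isometry. This isometry conjugates the holonomies and matches the planes of corresponding faces. Hence it matches the vertices, and the two polyhedra. It preserves the orientation, since it respects that of $\dr\Mt$.
\end{proof}

\pg{The fuchsian case}

We use the following theorem; see \cite[Theorem 13.7.1]{thurston} and, for the sphere, \cite{andreev,RHD}.

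\begin{thm}[Andreev, Thurston]\label{tm:AT}
Consider a triangulation of a closed oriented surface $S$, with simplicial lift to $\tilde S$, and with weights $\theta\in(0,\pi/2]$ on its edges. Suppose that, in $\tilde S$, every 3-cycle of weight at least $\pi$ bounds a triangle, and every embedded 4-cycle of weight $2\pi$ bounds two adjacent triangles.
\begin{itemize}
\item If $S$ has genus at least $2$, there is a hyperbolic metric for which the triangulation is isotopic to a geodesic one, with circles centered at the vertices such that adjacent disks overlap with angle $\theta$.
\item If $S$ is a sphere, there are more than five vertices, and each triangle has weight larger than $\pi$, then the triangulation is dual to a compact convex polyhedron in $H^3$ with interior dihedral angles $\theta$.
\end{itemize}
\end{thm}

By (T), the theorem applies to $T$ with $\theta=\pi/4$ on the black edges and $\theta=\pi/2$ on the red ones. If $M$ is a ball, it gives a realization with angles $w_0$.

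In higher genus it gives an equivariant family of disks $D_i$ in the unit disk, with a fuchsian holonomy. We check that the corresponding family of normals is locally convex. Move the center of $D_i$ to the origin, and let $o$ be the top of the hemisphere $x_i^\perp$. The neighbouring planes cut this hemisphere along lines. Since $\theta\leq\pi/2$, the point $o$ is strictly on the inner side of each line. The perpendiculars from $o$ to the lines point along the edges of the triangulation, so they turn once around $o$, by steps smaller than $\pi$.

Consecutive lines meet at an angle $\pi/2$ or $\pi/4$, as the Gram matrix of a triangle $vff'$ shows. This angle is not obtuse, so the feet of the two perpendiculars lie on its sides. The resulting quadrilaterals fit around $o$ into a compact convex polygon $F_i$. The $F_f$ are right-angled, hence are truncated hyperideal polygons, and the convexity of $F_v$ gives that of the cone at $x_v$. So each component of $\dr M$ has a fuchsian realization with angles $w_0$.

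\pg{From the fuchsian case to $M$}

\begin{prop}\label{pr:exists}
$\Phi^{-1}(w_0)$ is not empty.
\end{prop}

\begin{proof}
We may suppose that $M$ is not a ball. For each component $S$ of $\dr M$, use (A) to choose a smooth family of quasi-fuchsian representations $\qf(X_S,Y_S)$, with conformal structure $X_S$ on $\Omega^+$ and $Y_S$ on the other side. It is fuchsian when $Y_S$ is the mirror image $\overline{X_S}$.

For $X=(X_S)\in\cT_{\dr M}$, the corresponding element of $\cR$ restricts on $\pi_1S$ to a conjugate of $\qf(X_S,Y^1_S(X))$, where $Y^1$ is Thurston's skinning map. Teichm\"uller spaces are contractible, so there is a homotopy $Y^\tau$, $\tau\in[0,1]$, from $Y_S^0(X)=\overline{X_S}$ to $Y^1$.

Let $N$ be the product of $\cT_{\dr M}$ with $n_0+n_2$ copies of the space of unit space-like vectors. It is an orientable manifold of dimension $3n_1$. For each $\tau$, a point of $N$ determines on each $\tilde S$ a family of unit vectors, equivariant under $\qf(X_S,Y_S^\tau(X))$. The scalar products along the edges of $T$ define maps $\Psi_\tau:N\to\R^{3n_1}$, continuous in $\tau$.

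Let $Z\subset[0,1]\times N$ be the set of points where all these families are realizations with angles $w_0$. It is open in the solution set of the equation $\Psi_\tau=\cos w_0$. It is also compact: lemma \ref{lm:comp}(2) bounds $X$, hence $Y^\tau(X)$, and then lemma \ref{lm:comp}(3) applies. So the Brouwer degree of $\Psi_\tau$ at $\cos w_0$, on a small neighbourhood of $Z$, is defined and does not depend on $\tau$.

At $\tau=0$ the problem splits over the components $S$, and we have found a fuchsian solution for each. Reflecting a solution in the invariant plane gives a realization of $S\times[0,1]$. Proposition \ref{pr:unique}, applied to that manifold, shows that $X_S$ is unique. The vectors are then unique too, since the holonomy has trivial centralizer in $G$. In the same way, a vector in the kernel of $d\Psi_0$ reflects to a deformation which is trivial by lemma \ref{lm:rig}. So it fixes $X_S$, hence the holonomy, and it is zero.

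The degree is therefore $\pm1$, and $Z$ contains a point with $\tau=1$. Such a point gives an element of $\cR$ together with a realization of each boundary component, that is, a realization of $M$.
\end{proof}

\pg{Proof of the main theorem}

The conditions are necessary by lemma \ref{lm:nec}. By propositions \ref{pr:unique} and \ref{pr:exists}, the fibre of $\Phi$ over $w_0$ is one point. By proposition \ref{pr:cover}, so is the fibre over every admissible $w$. This proves theorem \ref{tm:main}. \qed

\section{Remarks}

\pg{The ideal vertices}
By (\ref{eq:GB}), the ideal vertices of the structure are those whose elementary circuit has weight $2\pi$. The proof shows that $\Phi$ is a homeomorphism on the whole of $\cP$, including the points where vertices become ideal.

\pg{Orientation}
The manifold is tacitly oriented in \cite{hphm}. If $M$ is not orientable, apply the theorem to its orientation cover. By uniqueness, the realization is equivariant under an extension of its holonomy to $\pi_1M$. The quotient is homotopy equivalent to $M$ by a map which is a homeomorphism on the boundary, so it is $M$ by Heil's extension of Waldhausen's theorem \cite{heil}.

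\end{document}
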